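\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title{A Short Proof of the Connected Bipartite Tur\'an Theorem for Long Cycles and Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Salia, and Zhu found the maximum number of edges in a $2$-connected bipartite graph with given color-class sizes and no long cycle, and showed that the extremal graph is unique.
We give a short, self-contained proof of their theorem, including the case of equality.
The proof is an induction that deletes one or two vertices at a time.
Hall's theorem lets us work only with paths whose ends have different colors, which removes the parity obstruction in the original argument.
The same induction yields their theorem for paths, again with all extremal graphs.
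\end{abstract}

\section{Introduction}

The Tur\'an problem asks how many edges a graph can have without containing a given subgraph.
Erd\H{o}s and Gallai~\cite{EG} answered it for paths and for the family of long cycles.
Kopylov~\cite{Ko} refined their results to connected and $2$-connected host graphs, respectively.

For bipartite host graphs with prescribed color classes, Gy\'arf\'as, Rousseau, and Schelp~\cite{GRS} settled the case of paths, and Jackson~\cite{Ja} the case of long cycles.
Caro, Patk\'os, and Tuza~\cite{CPT} asked what happens for paths when the host must also be connected.
This was answered independently by Bonamy, Leclere, and Picavet~\cite{BLP} and by He, Salia, and Zhu~\cite{HSZ}.
The main theorem of~\cite{HSZ} is a bipartite counterpart of Kopylov's theorem on long cycles.

The proof in~\cite{HSZ}, the only one we know, follows Kopylov's method.
It passes to an edge-maximal graph, extracts two subgraphs of large minimum degree, and applies a lemma of Jackson to long paths ending in them.
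Jackson's lemma is weaker when the two ends have the same color.
The proof therefore has to describe the configurations in which the lemma is tight and analyze the graph around them.
It also treats the smallest cycle length separately.

We show that paths with ends of the same color can be avoided altogether.
What remains is a single induction that works for all cycle lengths at once.
Apart from depth-first search, it uses only the theorems of Hall and Menger.

Several ingredients come from earlier work.
Deleting one vertex from the larger class, or one from each class in the balanced case, is the scheme used in~\cite{BLP} for paths and by Li and Ning~\cite{LN} for cycles.
Both papers also use the fact that a path from a given vertex can be grown until it gets stuck in the larger class.
The closest statement we know to our Lemma~\ref{lem:open} is \cite[Lemma~2.2]{LN}, which finds two disjoint paths that get stuck in different classes.
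Lemma~\ref{lem:jackson} is a form of the even case of Jackson's lemma; see also Dong, Lu, Meng, and Ning~\cite{DLMN}.
Our contribution is the matching argument of Lemma~\ref{lem:open} and its use on all subgraphs of a fixed host graph, so that the induction never has to preserve connectivity.

\section{Main Results and Structure of the Paper}

Let $A$ and $B$ be disjoint sets of sizes $a$ and $b$, and fix $S\subseteq A$ and $T\subseteq B$ with $|S|=\ell-2$ and $|T|=2$.
In the graph $B_2(a,b,2\ell)$, vertices $x\in A$ and $y\in B$ are adjacent exactly when $x\in S$ or $y\in T$.

\begin{theorem}[He, Salia, and Zhu~\cite{HSZ}]\label{thm:cycles}
Let $b\ge a\ge \ell\ge 4$. If $G$ is a $2$-connected bipartite graph with color classes of sizes $a$ and $b$ and with no cycle of length at least $2\ell$, then
\[
e(G)\le (\ell-2)b+2(a-\ell+2).
\]
Equality holds if and only if $G\cong B_2(a,b,2\ell)$.
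\end{theorem}

In~\cite{HSZ} the same bound is written as $\frac{\ell}{2}(a+b)+(\frac{\ell}{2}-2)(b-a-4)-4$.
The graph $B_2(a,b,2\ell)$ is $2$-connected and has this many edges.
The set $S\cup T$ has size $\ell$ and meets all its edges, so on a cycle of length at least $2\ell$ the vertices of $S\cup T$ would occupy every second place.
This is impossible, because $S$ and $T$ have different colors.

Our tools also give the companion result for the path $P_k$ on $k$ vertices.
Its inequality was proved in~\cite{BLP} as well.

\begin{theorem}[He, Salia, and Zhu~\cite{HSZ}]\label{thm:paths}
Let $b\ge a\ge k/2\ge 4$ and $q=\lfloor (k-3)/2\rfloor$. If $G$ is a connected $P_k$-free bipartite graph with color classes of sizes $a$ and $b$, then
\[
e(G)\le qb+a-q.
\]
Equality holds if and only if $G$ arises from $K_{q,b}$ by attaching $a-q$ pendant vertices to the class of size $b$, all at the same vertex when $k$ is odd.
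\end{theorem}

Subsection~\ref{sec:overview} outlines the argument, and Subsection~\ref{sec:tools} proves three lemmas.
Theorem~\ref{thm:cycles} is proved in Subsection~\ref{sec:cycles} and Theorem~\ref{thm:paths} in Subsection~\ref{sec:paths}.
Section~\ref{sec:application} contains a short application.

\subsection{Overview of the Proof Strategy}\label{sec:overview}

The bound in Theorem~\ref{thm:cycles} drops by $\ell-2$ when a vertex leaves the larger class.
It drops by $\ell$ when a vertex leaves each of two equal classes.
The first kind of deletion reduces to the second, so the task is to find, in a subgraph with equal classes, two vertices of different colors with degree sum at most $\ell$.

We find them as the ends of a path.
If the subgraph has a perfect matching, we grow the path by one matching edge at a time, so its ends always have different colors.
If it has none, Hall's theorem gives two disjoint pieces with surpluses of different colors, and we grow one end of the path in each.
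The same deletions then determine the extremal graph.

\subsection{Notions and Tools}\label{sec:tools}

Graphs are finite and simple.
We write $e(H)$ for the number of edges of $H$, and $\delta(H)$ and $\Delta(H)$ for its minimum and maximum degree.
The color classes of a bipartite graph $G$ are $A$ and $B$, and subgraphs inherit this coloring.
Two vertices are \emph{opposite} if they lie in different classes.
A nonempty subgraph is \emph{balanced} if its classes have equal size.

Let $x,y$ be opposite vertices of a subgraph $H\subseteq G$.
Suppose that $P=v_1\dots v_m$ is a path of $G$ from $x=v_1$ to $y=v_m$ that contains $N_H(x)\cup N_H(y)$. The path is allowed to leave $H$. Put
\[
I=\{i: v_{i+1}\in N_H(x)\},\qquad J=\{j: v_j\in N_H(y)\}.
\]
These are sets of odd numbers less than $m$, of sizes $d_H(x)$ and $d_H(y)$.
We call $x,y$ an \emph{open pair} of $H$ if $I\cap J=\emptyset$ for some such path $P$. In that case
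\begin{equation}\label{eq:half}
d_H(x)+d_H(y)\le m/2 .
\end{equation}
On the other hand, if $P\subseteq H$, $m\ge4$, and $i\in I\cap J$, then $v_1\dots v_iv_m\dots v_{i+1}v_1$ is a cycle of $H$ through all of $V(P)$.
Applied to Hamilton paths, these two facts give the familiar \emph{closure rule}~\cite{MM,BC}:
in a bipartite graph with $n\ge 2$ vertices in each class, joining two opposite vertices with degree sum greater than $n$ does not change whether the graph is Hamiltonian.

\begin{lemma}\label{lem:open}
Let $H$ be a balanced subgraph of a connected bipartite graph $G$.
If $H$ has no open pair, then every component of $H$ is a single edge or is Hamiltonian.
\end{lemma}

\begin{proof}
Suppose first that $H$ has a perfect matching $M$.
In a component $D$ of $H$, take a longest path $P$ whose vertex set is a union of edges of $M$.
Its ends are opposite.
They have no $H$-neighbor outside $P$, since such a neighbor and its partner in $M$ would extend $P$.
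As the ends are not an open pair, $P$ is a single edge or $V(P)$ spans a cycle of $H$.
Hence every vertex of $P$ is an end of a path of $H$ with vertex set $V(P)$, and so it too has no $H$-neighbor outside $P$.
Thus $V(P)=V(D)$, as required.

Now suppose that $H$ has no perfect matching. We find an open pair.
By Hall's theorem, some $X\subseteq A\cap V(H)$ satisfies $|N_H(X)|<|X|$.
Let $Y=(B\cap V(H))\setminus N_H(X)$. Then $N_H(Y)$ avoids $X$, and $|N_H(Y)|<|Y|$ because $H$ is balanced.
So $H[X\cup N_H(X)]$ has a component $D$ with more vertices in $A$ than in $B$, and $H[Y\cup N_H(Y)]$ has a component $D'$ with more vertices in $B$ than in $A$.
These are disjoint. Let $R$ be a shortest path of $G$ between them.

Take a depth-first search tree of $D$ rooted at the end of $R$.
Since $D$ has more vertices in $A$ than in $B$, some $x\in X$ has no child in this tree.
All $H$-neighbors of $x$ therefore lie on the tree path from $x$ to the root.
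Choose $y\in Y$ in $D'$ in the same way.
The two tree paths and $R$ form an $x$--$y$ path on which all of $N_H(x)$ precedes all of $N_H(y)$.
Hence $x,y$ is an open pair.
\end{proof}

\begin{lemma}[cf.\ Jackson~\cite{Ja}]\label{lem:jackson}
Let $\ell\ge2$, and let $G$ be a $2$-connected bipartite graph with no cycle of length at least $2\ell$.
Then every open pair $x,y$ of a subgraph $H$ satisfies $d_H(x)+d_H(y)\le \ell$.
\end{lemma}

\begin{proof}
Take $P$, $I$, $J$ as in the definition, and suppose that $|I|+|J|>\ell$.
It suffices to find a cycle of length at least $2(|I|+|J|-1)$.
If one of $I,J$ is empty, the edge from the other end of $P$ to its farthest $H$-neighbor closes such a cycle. So let both be nonempty.

Suppose that $j<i$ for some $j\in J$ and $i\in I$, and choose them with $i-j$ minimal.
The cycle $v_1\dots v_jv_m\dots v_{i+1}v_1$ contains $v_h$ for every $h\in (I\cup J)\setminus\{i\}$.
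These $|I|+|J|-1$ vertices have the same color, so the cycle is long enough.

Otherwise, put $s=\max I+1$ and $t=\min J$. By parity, $s<t$.
Let $P'=v_1\dots v_s$ and $P''=v_t\dots v_m$.
Contract $P'-v_s$ to a vertex $x^*$ and $P''-v_t$ to a vertex $y^*$.
A single vertex meeting all paths from $\{x^*,v_s\}$ to $\{y^*,v_t\}$ would lie on $v_s\dots v_t$ and would be a cut vertex of $G$.
So, by Menger's theorem, $G$ has two disjoint paths from $P'$ to $P''$, with no inner vertex on $P'\cup P''$, whose four ends include $v_s$ and $v_t$.

Let $v_h$ be the other end on $P'$, and let $v_g$ be the first $H$-neighbor of $x$ after $v_h$.
The path $v_hv_{h-1}\dots v_1v_gv_{g+1}\dots v_s$ contains $N_H(x)$, so it has at least $2|I|-1$ vertices.
Symmetrically, the two ends on $P''$ are joined within $V(P'')$ by a path with at least $2|J|-1$ vertices.
The four paths together form the required cycle.
\end{proof}

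The last lemma carries out the induction. We use $r=2$ for cycles and $r=1$ for paths.

\begin{lemma}\label{lem:count}
Let $q\ge2$ and $r\in\{1,2\}$, and let $G$ be a bipartite graph with the following property.
\begin{itemize}
\item[$(*)$] Every balanced subgraph $H$ with $\Delta(H)>q$ has opposite vertices $x,y$ with $d_H(x)+d_H(y)\le q+r$.
\end{itemize}
Then every subgraph $H$ with class sizes $a,b$, where $q\le a\le b$, satisfies
\[
e(H)\le qb+r(a-q).
\]
Call $H$ \emph{extremal} if equality holds. If $H$ is extremal and $a>q$, then $\delta(H)\ge r$, and we obtain an extremal subgraph by deleting a suitable vertex of the larger class (if $a<b$) or two suitable nonadjacent opposite vertices (if $a=b$).
\end{lemma}

\begin{proof}
We use induction on $a+b$.
If $a=q$ or $\Delta(H)\le q$, then $e(H)\le qb$. This proves the bound, strictly so when $a>q$.
Now let $a>q$ and $\Delta(H)>q$.

If $a=b$, delete the pair given by $(*)$. This removes at most $q+r$ edges and lowers the bound by $q+r$.

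If $a<b$, it suffices to delete a vertex of degree at most $q$ from the larger class.
Suppose there is none, and let $Y$ be a minimal nonempty subset of that class with $|N_H(Y)|\le |Y|$.
Then $|Y|\ge2$, and for each $y\in Y$ minimality gives
\[
|Y|\le |N_H(Y\setminus\{y\})|\le |N_H(Y)|\le |Y|.
\]
Thus $H[Y\cup N_H(Y)]$ is balanced, and every vertex of $N_H(Y)$ has at least two neighbors in $Y$.
In this subgraph, the vertices of $Y$ have degree at least $q+1$, so all opposite pairs have degree sum at least $q+3$. This contradicts $(*)$.

If $H$ is extremal, the deletion above must remove exactly $q+r$ or $q$ edges, respectively, and leave an extremal subgraph. In particular, a deleted pair is nonadjacent.
Finally, deleting any one vertex lowers the bound by $q$ or by $r$, so $\delta(H)\ge r$.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Long Cycles in $2$-Connected Bipartite Graphs}\label{sec:cycles}

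\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Put $q=\ell-2$ and $r=2$.

\begin{claim}\label{cl:star}
$G$ has property $(*)$.
\end{claim}

\begin{proof}
Let $H$ be a balanced subgraph in which all opposite pairs have degree sum greater than $\ell$. We show that $\Delta(H)\le q$.
By Lemmas~\ref{lem:open} and~\ref{lem:jackson}, every component of $H$ is an edge or is Hamiltonian, so it is balanced with at most $\ell-1$ vertices in each class.
It remains to exclude a component $D$ with exactly $\ell-1$ vertices in each class.

Given such a $D$, we build a balanced graph $F$.
If $G-V(D)$ has no edge, add to $D$ one outside vertex of each color, together with its edges. These vertices exist since $a,b\ge\ell$, and each has at least two neighbors in $D$.
Otherwise, by $2$-connectivity, $G$ has a path $Q$ with both ends in $D$ and at least two inner vertices, all outside $D$. Add $Q$ to $D$ and shorten it as follows.
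\begin{itemize}
\item If the ends of $Q$ are opposite, shorten $Q$ to two inner vertices.
\item If not, then $Q$ has at least three inner vertices. Shorten it to one inner vertex, and delete a vertex of $D$ of the same color as this one.
\end{itemize}
In each case, a Hamilton cycle of $F$ yields a cycle of length at least $2\ell$ in $G$.

Any two opposite vertices of $V(D)\cap V(F)$ have degree sum in $F$ greater than $|V(F)|/2$; in the last case, the sum and the class size both drop by at most one and exactly one, respectively.
Joining all these pairs produces a complete bipartite graph with one or two short paths attached, and this graph is Hamiltonian.
By the closure rule, $F$ is Hamiltonian, a contradiction.
\end{proof}

Lemma~\ref{lem:count} now gives the inequality.
For the case of equality, we show by induction on $a+b$ that every extremal subgraph $H$ with class sizes $b\ge a\ge\ell$ is isomorphic to $B_2(a,b,2\ell)$.
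Recall that $\delta(H)\ge2$.

\medskip
\textbf{Case 1.} $a=b=\ell$.

We follow the counting argument of Moon and Moser~\cite{MM}.
Call two opposite nonadjacent vertices a \emph{non-edge}.
The graph $H$ has $2q$ non-edges and is not Hamiltonian.
Extend it to an edge-maximal non-Hamiltonian bipartite graph $H'$ with the same classes.
By the closure rule, every non-edge of $H'$ has degree sum at most $\ell$.

Let $x$ have minimum degree $p$ in $H'$, so that $2\le p\le \ell/2$, and let $Y$ be the set of its $\ell-p$ opposite non-neighbors.
Each vertex of $Y$ has degree at most $\ell-p$, so it lies in at least $p$ non-edges.
Hence $H'$ has at least $p(\ell-p)\ge 2q$ non-edges.
It follows that $H'=H$ and $p=2$, that every non-edge meets $Y$, and that every vertex of $Y$ has degree $q$.
A vertex that forms a non-edge with some vertex of $Y$ thus has degree at most $2$.
It is adjacent to both opposite vertices outside $Y$, so it has no neighbor in $Y$.
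The non-edges therefore form a $K_{2,q}$, which means that $H\cong B_2(\ell,\ell,2\ell)$.

\medskip
\textbf{Case 2.} $b>\ell$.

Delete one or two vertices as in Lemma~\ref{lem:count}.
The remaining graph $H_0$ is extremal, and its classes $A_0\subseteq A$ and $B_0\subseteq B$ have size at least $\ell$.
By induction, after renaming the colors if necessary, its edges are all opposite pairs that meet $S\cup T$, for some $q$-set $S\subseteq A_0$ and some $T=\{t_1,t_2\}\subseteq B_0$.
A deleted vertex $v$ has at least two neighbors, all in $H_0$.
We claim that they lie in $S\cup T$. If not, define $L\subseteq H-S$ as follows.
\begin{itemize}
\item If $v$ has neighbors $y\in B_0\setminus T$ and $y'$, let $L=yvy'\cup t_1xt_2$, with any $x\in A_0\setminus S$.
\item If $v$ has two neighbors $x,x'\in A_0\setminus S$, let $L=t_1xvx't_2$.
\item If $v$ has neighbors $x\in A_0\setminus S$ and $s\in S$, let $L=t_1x't_2xv$, with any other $x'\in A_0\setminus S$.
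\end{itemize}
In each case $L$ consists of disjoint paths with ends in $B$, and it has exactly two vertices in $A$.
Add vertices of $B_0$ as one-vertex paths until $L$ has $\ell$ vertices in $B$. It then consists of $q$ paths.
Link them cyclically through the $q$ vertices of $S$, placing $s$ next to $v$ in the last case.
This gives a cycle of length $2\ell$, a contradiction.

So every edge of $H$ meets $S\cup T$.
The number of opposite pairs in $V(H)$ that meet $S\cup T$ is at most $qb+2(a-q)$, with equality only if $S$ lies in a class of size $a$ or $|S|=|T|$.
Since $H$ is extremal, $H\cong B_2(a,b,2\ell)$.
\end{proof}

\subsection{Long Paths in Connected Bipartite Graphs}\label{sec:paths}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Put $\ell=\lceil k/2\rceil$ and $r=1$, so that $q=\ell-2$ and $a\ge\ell$.
Attach pendant vertices to the class of size $b$ in $K_{q,b}$.
A longest path then has $2\ell-1$ vertices if two of them have different neighbors, and at most $2\ell-2$ vertices otherwise.
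It therefore suffices to treat $k=2\ell$.
Let $|A|=a$ and $|B|=b$, and assume that $e(G)\ge qb+a-q$.
The next claim and its proof follow \cite[Claim~1]{HSZ}.

\begin{claim}\label{cl:nocycle}
$G$ has no cycle of length at least $2q+2$.
\end{claim}

\begin{proof}
Such a cycle $C$ would have length exactly $2q+2$, and $G-V(C)$ would have no edge.
Choose $x\in A$ and $y\in B$ outside $C$ with the largest possible degrees $p,p'\ge1$.
Write $U^+$ and $U^-$ for the sets of successors and predecessors of a set $U$ along $C$.
An edge between $N(x)^+$ and $N(y)^+$, or between $N(x)^-$ and $N(y)^-$, would give an $x$--$y$ path through all of $V(C)$, that is, a $P_{2\ell}$.
So there is no such edge. In particular, $N(y)$ avoids $N(x)^+\cup N(x)^-$.
Moreover, $N(x)^+\ne N(x)^-$, since otherwise this set is all of $A\cap V(C)$.
Thus $p+p'\le q$, and at least $pp'+1\ge p+p'$ opposite pairs in $V(C)$ are nonadjacent. Hence
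\[
e(G)\le (q+1)^2+p(a-\ell)+p'(b-\ell)\le (q+1)^2+q(b-\ell)=qb+1,
\]
contrary to our assumption.
\end{proof}

By~\eqref{eq:half}, an open pair has degree sum at most $\ell-1=q+1$.
By Lemma~\ref{lem:open} and Claim~\ref{cl:nocycle}, a balanced subgraph without an open pair has maximum degree at most $q$.
So $(*)$ holds, and Lemma~\ref{lem:count} gives the inequality.

We show by induction that every extremal subgraph $H$ with class sizes $b\ge a\ge q$ is $K_{q,b}$ with pendant vertices attached to the class of size $b$.
This is clear for $a=q$, so let $a>q$.
If some vertex $v$ has degree one, then the bound for $H-v$ forces $v$ to lie in a class of size $a$. Then $H-v$ is extremal, and we are done by induction.

Suppose that $\delta(H)\ge2$, and delete one or two vertices as in Lemma~\ref{lem:count}.
By induction, what remains is a graph $K\cong K_{q,b_0}$ with pendant vertices.
If there are no pendant vertices, then $a=b=q+1$, and the two deleted vertices each have two neighbors in $K\cong K_{q,q}$. This gives a cycle of length $2q+2$.
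Otherwise $b_0>q$, and a pendant vertex $u$ is adjacent to a deleted vertex $w$, which has a second neighbor $u'$.
If $u'\in V(K)$, the path $u'wu$ closes through $K$ to a cycle of length $2q+2$.
If not, it continues through $2q+1$ vertices of $K$ to a $P_{2\ell}$.
Each outcome is a contradiction.
\end{proof}

\section{An Application of the Method}\label{sec:application}

Lemmas~\ref{lem:open} and~\ref{lem:jackson} also give a quick proof of the balanced case of Jackson's minimum-degree theorem.

\begin{theorem}[Jackson~\cite{Ja}]
Let $G$ be a $2$-connected bipartite graph with $n$ vertices in each class, and let $\ell\ge2$.
If $d(x)+d(y)>\ell$ for all opposite vertices $x,y$, then $G$ has a cycle of length at least $2\min\{n,\ell\}$.
\end{theorem}

\begin{proof}
If $G$ has no cycle of length at least $2\ell$, then it has no open pair by Lemma~\ref{lem:jackson}, so it is Hamiltonian by Lemma~\ref{lem:open}.
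\end{proof}

\end{document}
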